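\documentclass[11pt]{article}
\usepackage[margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\title{\bfseries A Short Proof of Adaptive Posterior Contraction\\ for Conditional Densities Based on Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
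\begin{document}
\maketitle
\vspace{-1.4em}

\begin{abstract}
Norets and Stenborg Petterson (2026) show that a hierarchical prior on normalized squares of orthogonal series estimates a conditional density of unknown smoothness $\alpha$ at the rate $n^{-\alpha/(2\alpha+1)}$, with no logarithmic loss. We give a short, self-contained proof of their theorem, including its uniform exponential remainder and its bound on model complexity. The proof rests on a moment inequality for posterior probabilities and a lower bound on the Gaussian probability of a cube, each applied twice. It requires no tests, covering numbers, concentration inequalities, or Kullback--Leibler neighborhoods. The argument also shows that the theorem remains true when the Gaussian coefficients are not conditioned on an ellipsoid.
\end{abstract}
\noindent\textit{Keywords:} conditional density estimation; posterior contraction; adaptation; series priors; Hellinger distance.\\
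\textit{JEL classification:} C11, C14.

\section{Introduction}
A nonparametric Bayesian procedure is adaptive when a single prior gives the optimal rate over a range of smoothness classes. Many results of this kind lose a power of $\log n$. \citet{NSP2026}, henceforth NSP, avoid that loss for conditional densities of the form
\[
 p_h(y\mid x)=\frac{h(y,x)^2}{\int h(u,x)^2\,\mu_y(du)},
\]
where $h$ is an orthogonal series in the outcome $y$ and the covariates $x$. Their main result, Theorem~4.1, states that a large Hellinger error and an overly complex model both have exponentially small expected posterior probability. This note proves the same theorem, under the same assumptions, by a shorter argument.

The original proof uses seven lemmas. They provide an interpolation inequality, the covering number of an ellipsoid, bounds on two moments of the log likelihood ratio, Bernstein's inequality, tests against Hellinger balls, a high-probability bound for the posterior denominator, and a Gaussian small-ball probability. We keep the last of these, in the form of a bound for cubes. Our only other lemma is the inequality
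\begin{equation}\label{eq:intro}
 \{\E_0\Pi_n(B\mid\cD_n)\}^3\le\Pi_n(B)\,e^{-n\delta^2}\,\E_0D_n^{-1}.
\end{equation}
Here $\Pi_n$ is the prior, $\cD_n$ is the sample, $D_n$ is the posterior denominator, and $\delta$ is the Hellinger distance from the truth to the mixtures of densities in $B$.

Two observations account for the saving. First, the denominator enters \eqref{eq:intro} through a single expectation, which Jensen's inequality bounds. No logarithms of likelihood ratios or exceptional events arise. Second, the cube bound holds around every point of the coefficient ellipsoid. Applied at the truth, it controls the denominator. Applied at the alternatives, it allows us to average \eqref{eq:intro} over Hellinger balls with a Gaussian center. This average replaces both the entropy calculation and the construction of tests.

NSP follow the testing approach of \citet{GGV2000} and \citet{GLV2008}, and theirs is the only earlier proof of the theorem that we know. The recursion behind \eqref{eq:intro} is due to \citet{Walker2004}. \citet{WLP2007} use it to obtain rates, together with the device of bounding a posterior probability by a fractional power of itself. Negative moments of likelihood ratios are used for the denominator by \citet{ShenWasserman2001} and \citet{Xing2008a}. The closest general treatment of adaptation is \citet{Xing2008b}, which combines these ideas to prove almost-sure contraction under covering-number conditions. \citet{Zhang2006} and \citet{Jiang2014} give related finite-sample bounds. Thus \eqref{eq:intro} is a convenient combination of known ideas. The averaging step is an integrated form of the classical fact that lower bounds on ball probabilities limit metric entropy; see \citet{KuelbsLi1993}. From NSP we take the Lipschitz bound for the Hellinger distance, the choice of an approximating grid point, the cube calculation, and the use of dyadic blocks. All of these are proved below. Our contribution is to arrange them so that the remaining machinery is unnecessary.

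Sections~\ref{sec:model} and \ref{sec:smoothness} set out the model and the assumptions. Section~\ref{sec:adaptive} describes the prior and states the theorem. Appendix~\ref{app:prob} proves the two lemmas, and Appendix~\ref{app:main} proves the theorem.

\section{Model and notation}\label{sec:model}
\subsection{Data generating process}
Let $\mu_y$ and $\mu_x$ be probability measures on standard Borel spaces of outcomes and covariates, and put $\mu=\mu_y\otimes\mu_x$. The sample $\cD_n=(Z_1,\ldots,Z_n)$ consists of independent draws $Z_i=(Y_i,X_i)$ from $p_0(y\mid x)\,\mu_y(dy)G_0(dx)$, and $\E_0$ denotes expectation under this law. The only requirement on the covariate distribution is that it has a density $g_0=dG_0/d\mu_x$ with $g_0\le\overline g<\infty$.

An integral with no measure shown is taken with respect to $\mu_y\otimes G_0$. The integrated Hellinger distance $d$ between conditional densities is given by
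\begin{equation}\label{eq:hell}
 d^2(p,q)=\int(\sqrt p-\sqrt q)^2=2-2\int\sqrt{pq}.
\end{equation}
The square root is concave, so any mixture $\bar p=\int p\,\nu(dp)$, with $\nu$ a probability measure, satisfies
\begin{equation}\label{eq:convex}
 d^2(\bar p,q)\le\int d^2(p,q)\,\nu(dp).
\end{equation}
We write $\|\cdot\|_2$ for the $\ell_2$ norm and $\|\cdot\|_\infty$ for the $\mu$-essential supremum. Inequalities between functions are understood almost everywhere. Vectors in $\R^m$ are identified with sequences that vanish after coordinate $m$.

\subsection{Series model}
Let $\phi_1,\phi_2,\ldots$ be real and orthonormal in $L_2(\mu)$, with $\int\phi_j(y,x)\,\mu_y(dy)=0$ for almost every $x$. For $\theta\in\ell_2$, put
\begin{equation}\label{eq:model}
 h_\theta=1+\sum_{j\ge1}\theta_j\phi_j,\qquad
 Q_\theta(x)=\int h_\theta(y,x)^2\,\mu_y(dy),\qquad
 p_\theta=h_\theta^2/Q_\theta.
\end{equation}
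Since $h_\theta\in L_2(\mu)$ and $\int h_\theta\,d\mu_y=1$, we have $1\le Q_\theta<\infty$. Redefining all $\phi_j$ as zero on one null set of covariates makes $p_\theta$ everywhere defined and jointly measurable for finitely supported $\theta$.

The parametrization is Lipschitz:
\begin{equation}\label{eq:lip}
 d^2(p_\theta,p_\eta)\le\overline g\,\|\theta-\eta\|_2^2.
\end{equation}
Indeed, because $Q_\theta(x)\ge1$, the function $\sqrt{p_\theta(\cdot\mid x)}$ is the projection of $|h_\theta(\cdot,x)|$ onto the closed unit ball of $L_2(\mu_y)$. Neither this projection nor the absolute value increases distances. Hence $\int(\sqrt{p_\theta}-\sqrt{p_\eta})^2\,d\mu_y\le\int(h_\theta-h_\eta)^2\,d\mu_y$, and integration over $G_0$ gives \eqref{eq:lip}.

\section{Smoothness and approximation}\label{sec:smoothness}
Smoothness is measured by the norms and ellipsoids
\[
 \|\theta\|_{2,\alpha}^2=\sum_{j\ge1}j^{2\alpha}\theta_j^2,\qquad
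 \Theta_\alpha(R)=\{\theta:\|\theta\|_{2,\alpha}\le R\}.
\]
The ellipsoids shrink as $\alpha$ grows. The truncation $\theta^{(m)}=(\theta_1,\ldots,\theta_m)$ satisfies
\begin{equation}\label{eq:tail}
 \|\theta-\theta^{(m)}\|_2\le m^{-\alpha}\|\theta\|_{2,\alpha}.
\end{equation}

\begin{assumption}[Basis growth]\label{ass:kernel}
There are $C_K<\infty$ and $\rho\ge1$ such that $\|\sum_{j\le m}\phi_j^2\|_\infty\le C_Km^\rho$ for all $m\ge1$.
\end{assumption}

Throughout, we fix constants with
\begin{equation}\label{eq:range}
 \rho/2<\alpha_-<\alpha_+<\infty,\qquad 0<R_0<R_*<\infty,\qquad 0<b_0<1.
\end{equation}
For an unknown $\alpha_0\in[\alpha_-,\alpha_+]$, the true density lies in
\[
 \cF_{\alpha_0}(R_0,b_0)=\{p_\theta:\theta\in\Theta_{\alpha_0}(R_0),\ h_\theta\ge b_0\}.
\]
We denote its coefficients by $\theta_0$ and abbreviate $h_0=h_{\theta_0}$ and $Q_0=Q_{\theta_0}$.

\section{Adaptive estimation}\label{sec:adaptive}
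\subsection{Prior}
For $n\ge3$, let
\[
 t_n(\alpha)=n^{1/(2\alpha+1)},\qquad
 \eps_n(\alpha)=\sqrt{t_n(\alpha)/n}=n^{-\alpha/(2\alpha+1)}.
\]
The prior of NSP has fixed parameters $c_\Delta,A,\lambda,\tau>0$. Let $\cA_n$ consist of the points $\alpha_-+kc_\Delta/\log n$, $k=0,1,\ldots$, that do not exceed $\alpha_+$. A smoothness index $\alpha\in\cA_n$ and a dimension $J\in\{0,1,\ldots\}$ are drawn independently, with
\begin{equation}\label{eq:weights}
 w_n(\alpha)=\frac{e^{-At_n(\alpha)}}{\sum_{\alpha'\in\cA_n}e^{-At_n(\alpha')}},\qquad
 \pi(J)=(1-e^{-\lambda})e^{-\lambda J}.
\end{equation}
Given $(\alpha,J)$, the vector $\theta\in\R^J$ has distribution $\Pi_{\alpha,J}$, where
\begin{equation}\label{eq:coeff}
 \widetilde\Pi_{\alpha,J}=\bigotimes_{j=1}^JN(0,\tau^2j^{-2\alpha-1}),\qquad
 \Pi_{\alpha,J}=\widetilde\Pi_{\alpha,J}\bigl(\,\cdot\mid\Theta_\alpha(R_*)\bigr).
\end{equation}
When $J=0$, all coefficients are zero. We write $\Pi_n$ for the resulting distribution on triples $(\alpha,J,\theta)$ with $\theta\in\R^J\cap\Theta_\alpha(R_*)$.

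\subsection{Posterior contraction and predictive risk}
The following statement is Theorem~4.1 of NSP.

\begin{theorem}[Adaptive contraction]\label{thm:adaptive}
Let Assumption~\ref{ass:kernel} and \eqref{eq:range} hold. There are $M,L,c,C>0$ and $n_0$ such that
\begin{equation}\label{eq:main}
 \E_0\Pi_n\bigl\{d(p_\theta,p_0)>M\eps_n(\alpha_0)\ \text{or}\
 \max\{J,t_n(\alpha)\}>Lt_n(\alpha_0)\mid\cD_n\bigr\}
 \le Ce^{-ct_n(\alpha_0)}
\end{equation}
whenever $n\ge n_0$, $\alpha_0\in[\alpha_-,\alpha_+]$, $p_0\in\cF_{\alpha_0}(R_0,b_0)$, and $g_0\le\overline g$. The constants and $n_0$ depend only on the quantities in \eqref{eq:range}, on $(C_K,\rho,\overline g)$, and on the arbitrary positive prior parameters $(c_\Delta,A,\lambda,\tau)$.
\end{theorem}

The proof in Appendix~\ref{app:main} permits $C=3$ and any prescribed $c>0$. The right side of \eqref{eq:main} is summable in $n$, so for a fixed truth the posterior probability also converges to zero almost surely. Remark~\ref{rem:unconditioned} extends the theorem to the prior that uses $\widetilde\Pi_{\alpha,J}$ in place of $\Pi_{\alpha,J}$. That prior can be specified without knowing a bound on $R_0$.

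As in NSP, the theorem implies a risk bound for the predictive density $\bar p_n=\int p_\theta\,d\Pi_n(\cdot\mid\cD_n)$.

\begin{corollary}[Predictive risk]\label{cor:risk}
For $n\ge n_0$, uniformly over the classes in Theorem~\ref{thm:adaptive},
\[
 \E_0d^2(\bar p_n,p_0)\le\E_0\int d^2(p_\theta,p_0)\,d\Pi_n(\cdot\mid\cD_n)\le C'\eps_n(\alpha_0)^2.
\]
\end{corollary}

The first inequality is \eqref{eq:convex}. Because $d^2\le2$, the middle term is at most $M^2\eps_n(\alpha_0)^2+2Ce^{-ct_n(\alpha_0)}$. The exponential is uniformly $O(1/n)$, since $t_n(\alpha_0)\ge n^{1/(2\alpha_++1)}$.

\section{Conclusion}
The exact adaptive rate follows from the fact that the Gaussian distribution in \eqref{eq:coeff}, in dimension $m$, gives probability at least $e^{-Km}$ to a neighborhood of radius of order $m^{-\alpha}$ around each point of the ellipsoid. Together with \eqref{eq:intro}, this one estimate controls the numerator and the denominator of the posterior. Positivity of the truth and growth of the basis are needed only to bound $p_0/p_\theta$ on a single cube. The minimax lower bounds of NSP and their results for other priors are separate statements, which we have not revisited.

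\appendix

\section{Probability inequalities and prior concentration}\label{app:prob}
Define
\[
 \ell_k(\theta)=\prod_{i=1}^k\frac{p_\theta(Z_i)}{p_0(Z_i)},\qquad
 D_n=\int\ell_n\,d\Pi_n,\qquad
 \Pi_n(B\mid\cD_n)=D_n^{-1}\int_B\ell_n\,d\Pi_n,
\]
with $\ell_0=1$. Since $p_0>0$, we have $\E_0\ell_k(\theta)=1$, so all prior integrals of $\ell_k$ are almost surely finite. Also $D_n>0$ almost surely, because the event $J=0$ has positive prior probability and gives the constant density one.

\subsection{A moment inequality for the posterior}
\begin{lemma}[Posterior probability of an event]\label{lem:posterior}
Let $B$ be a prior event and $\delta\ge0$. Suppose that $d(q,p_0)\ge\delta$ for every mixture $q$ of the densities $p_\theta$ over $B$. Then
\[
 \{\E_0\Pi_n(B\mid\cD_n)\}^3\le\Pi_n(B)\,e^{-n\delta^2}\,\E_0D_n^{-1}.
\]
In particular, the bound holds for every $B$ with $\delta=0$.
\end{lemma}
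\begin{proof}
We use the recursion of \citet{Walker2004} for $N_k=\int_B\ell_k\,d\Pi_n$. If $N_k=0$, then $N_{k+1}=0$. Otherwise $N_{k+1}=N_k\,q_k(Z_{k+1})/p_0(Z_{k+1})$, where $q_k=N_k^{-1}\int_Bp_\theta\,\ell_k\,d\Pi_n$ is a mixture over $B$ determined by $Z_1,\ldots,Z_k$. By \eqref{eq:hell},
\[
 \E_0\bigl(N_{k+1}^{1/2}\mid Z_1,\ldots,Z_k\bigr)
 =N_k^{1/2}\{1-d^2(q_k,p_0)/2\}\le N_k^{1/2}e^{-\delta^2/2}.
\]
Iterating from $N_0=\Pi_n(B)$ gives $(\E_0N_n^{1/2})^2\le\Pi_n(B)e^{-n\delta^2}$. The posterior probability $N_n/D_n$ is at most its cube root, so H\"older's inequality yields
\[
 \E_0\Pi_n(B\mid\cD_n)\le\E_0\bigl(N_n^{1/3}D_n^{-1/3}\bigr)
 \le\bigl(\E_0N_n^{1/2}\bigr)^{2/3}\bigl(\E_0D_n^{-1}\bigr)^{1/3}.\qedhere
\]
\end{proof}

\subsection{Gaussian probability of a cube}
Put $r=R_*-R_0$ and
\[
 U_{\alpha,m}(\theta)=\{\eta\in\R^m:|\eta_j-\theta_j|\le rm^{-\alpha-1/2}\text{ for all }j\le m\}.
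\]
The next calculation follows Lemma~B.4 of NSP.

\begin{lemma}[Cubes around points of the ellipsoid]\label{lem:cube}
There is $K>0$, depending only on $\alpha_+,R_0,R_*,\tau,\overline g$, with the following property. Let $\alpha\in[\alpha_-,\alpha_+]$ and $\theta\in\Theta_\alpha(R_*)$, and let $m\ge t_n(\alpha)$ be an integer. Then $\widetilde\Pi_{\alpha,m}\{U_{\alpha,m}(\theta)\}\ge e^{-Km}$, and every $\eta\in U_{\alpha,m}(\theta)$ satisfies
\begin{equation}\label{eq:cube}
 \|\eta\|_{2,\alpha}\le\|\theta\|_{2,\alpha}+r,\qquad
 \|\eta-\theta\|_2\le2R_*m^{-\alpha},\qquad
 nd^2(p_\eta,p_\theta)\le Km.
\end{equation}
\end{lemma}
\begin{proof}
On the cube, $\|\eta-\theta^{(m)}\|_2\le rm^{-\alpha}$, and hence $\|\eta-\theta^{(m)}\|_{2,\alpha}\le r$. With \eqref{eq:tail}, this gives the first two bounds in \eqref{eq:cube}. The third holds for $K\ge4\overline gR_*^2$, by \eqref{eq:lip} and $nm^{-2\alpha}\le m$.

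The first bound implies $\sum_jj^{2\alpha+1}\eta_j^2\le4R_*^2m$. The volume of the cube times the minimum of the Gaussian density on it is therefore at least
\[
 \left(\frac{2r}{\tau\sqrt{2\pi}}\right)^m
 \left(\frac{m!}{m^m}\right)^{\alpha+1/2}e^{-2R_*^2m/\tau^2}.
\]
Since $m!/m^m\ge e^{-m}$, this is at least $e^{-Km}$ for a sufficiently large $K$.
\end{proof}

\section{Proof of adaptive estimation}\label{app:main}
\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Constants $C$, which may vary between occurrences, and thresholds for $n$ depend only on the quantities listed in the theorem. Put $t=t_n(\alpha_0)\ge n^{1/(2\alpha_++1)}$. Let $\beta$ be the largest grid point not exceeding $\alpha_0$, and set $J_*=\lceil t_n(\beta)\rceil$. Since $\alpha_0-\beta<c_\Delta/\log n$, we have $t\le J_*\le2e^{2c_\Delta}t$. The grid has $O(\log n)$ points, which is at most $e^t$ for large $n$. The normalizing sum in \eqref{eq:weights} then lies between $e^{-AJ_*}$ and $e^t$. Consequently, for every integer $m\ge1$,
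\begin{equation}\label{eq:hyper}
 w_n(\beta)\pi(J_*)\ge e^{-Ct},\qquad
 \Pi_n\{\max\{J,t_n(\alpha)\}>m\}\le e^{-\lambda m}+e^{Ct-Am}.
\end{equation}

\medskip\noindent\emph{Step 1: The posterior denominator.}
Consider the event $U=\{\alpha=\beta,\ J=J_*,\ \theta\in U_{\beta,J_*}(\theta_0)\}$. Because $\|\theta_0\|_{2,\beta}\le R_0$, the first bound in \eqref{eq:cube} places the cube inside $\Theta_\beta(R_*)$. Conditioning on this ellipsoid does not reduce its probability, so Lemma~\ref{lem:cube} and \eqref{eq:hyper} give $\Pi_n(U)\ge e^{-Ct}$.

Divide the indices into the block $j\le2J_*$, numbered $k=0$, and the blocks $2^kJ_*<j\le2^{k+1}J_*$, $k\ge1$. On $U$, the part of $\theta-\theta_0$ in block $k$ has Euclidean norm at most $2R_*(2^kJ_*)^{-\alpha_-}$. This follows from \eqref{eq:cube} for $k=0$ and from \eqref{eq:tail} for $k\ge1$. Cauchy--Schwarz, Assumption~\ref{ass:kernel}, and $\alpha_->\rho/2$ give, for large $n$,
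\[
 \|h_\theta-h_0\|_\infty
 \le\sum_{k\ge0}\sqrt{C_K}\,(2^{k+1}J_*)^{\rho/2}\,2R_*(2^kJ_*)^{-\alpha_-}
 \le CJ_*^{\rho/2-\alpha_-}\le b_0/2.
\]
Thus $h_0/2\le h_\theta\le3h_0/2$, and $p_0/p_\theta=(h_0/h_\theta)^2\,Q_\theta/Q_0\le4\cdot\frac94=9$. It follows that, on $U$,
\[
 \int\frac{p_0^2}{p_\theta}
 =1+\int(\sqrt{p_0}-\sqrt{p_\theta})^2\bigl(1+\sqrt{p_0/p_\theta}\bigr)^2
 \le1+16d^2(p_\theta,p_0)\le e^{16KJ_*/n}.
\]
By independence, $\E_0\ell_n(\theta)^{-1}\le e^{16KJ_*}$ there. Now $D_n\ge\Pi_n(U)\int\ell_n\,d\Pi_n(\cdot\mid U)$, and Jensen's inequality gives
\begin{equation}\label{eq:den}
 \E_0D_n^{-1}\le\Pi_n(U)^{-1}\int\E_0\ell_n^{-1}\,d\Pi_n(\cdot\mid U)\le e^{Ct}.
\end{equation}

\medskip\noindent\emph{Step 2: Complexity.}
Fix an integer $m\ge1$. Lemma~\ref{lem:posterior} with $\delta=0$, \eqref{eq:hyper}, and \eqref{eq:den} give
\begin{equation}\label{eq:complexity}
 \E_0\Pi_n\{\max\{J,t_n(\alpha)\}>m\mid\cD_n\}\le e^{Ct}\bigl(e^{-\lambda m/3}+e^{-Am/3}\bigr).
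\end{equation}

\medskip\noindent\emph{Step 3: Averaging over balls.}
Put $\eps=\sqrt{Km/n}$ and, for $\eta\in\R^m$, define the prior events
\[
 F=\{t_n(\alpha)\le m,\ d(p_\theta,p_0)>4\eps\},\qquad
 F_\eta=F\cap\{d(p_\theta,p_\eta)\le\eps\}.
\]
If $F_\eta$ is nonempty, then $d(p_\eta,p_0)>3\eps$. By \eqref{eq:convex}, every mixture over $F_\eta$ is within $\eps$ of $p_\eta$, and hence farther than $2\eps$ from $p_0$. Lemma~\ref{lem:posterior} and \eqref{eq:den} therefore give $\E_0\Pi_n(F_\eta\mid\cD_n)\le e^{Ct-4Km/3}$ for all $\eta$.

We may assume that $F$ is nonempty. Let $\gamma$ be the smallest grid point with $t_n(\gamma)\le m$. On $F$ we have $\alpha\ge\gamma$, so $\theta\in\Theta_\gamma(R_*)$. By Lemma~\ref{lem:cube}, each point of $F$ belongs to $F_\eta$ for a set of $\eta$ whose $\widetilde\Pi_{\gamma,m}$-probability is at least $e^{-Km}$. Membership is jointly measurable by \eqref{eq:lip}, and Tonelli's theorem yields
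\begin{equation}\label{eq:far}
 \E_0\Pi_n(F\mid\cD_n)
 \le e^{Km}\int\E_0\Pi_n(F_\eta\mid\cD_n)\,\widetilde\Pi_{\gamma,m}(d\eta)
 \le e^{Ct-Km/3}.
\end{equation}

\medskip\noindent\emph{Step 4: Choice of $m$.}
Let $c_0=\min(\lambda,A,K)/3$. Adding \eqref{eq:complexity} and \eqref{eq:far} gives, for a constant $C_0>0$ and every integer $m\ge1$,
\[
 \E_0\Pi_n\bigl\{d(p_\theta,p_0)>4\sqrt{Km/n}\ \text{or}\ \max\{J,t_n(\alpha)\}>m\mid\cD_n\bigr\}
 \le3e^{C_0t-c_0m}.
\]
Given $c>0$, take $m=\lceil(C_0+c)t/c_0\rceil$. The right side is then at most $3e^{-ct}$, and $m\le Lt$ with $L=1+(C_0+c)/c_0$. Since $\eps_n(\alpha_0)=\sqrt{t/n}$, this proves \eqref{eq:main} with $M=4\sqrt{KL}$.
\end{proof}

\begin{remark}[Known smoothness]
If $\cA_n$ is replaced by $\{\alpha_0\}$, the prior no longer depends on $n$. The proof applies unchanged, with $\beta=\gamma=\alpha_0$.
\end{remark}

\begin{remark}[Gaussian coefficients without conditioning]\label{rem:unconditioned}
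Theorem~\ref{thm:adaptive} also holds when $\theta$ is drawn from $\widetilde\Pi_{\alpha,J}$. The radius $R_*$ then appears only in the proof, and we set $R_*=R_0+2\tau$. Step~1 is unaffected. Enlarge the event in Step~2 by
\[
 \Bigl\{J\le m,\ \sum_jj^{2\alpha+1}\theta_j^2>4\tau^2m\Bigr\}.
\]
The added prior probability is at most $\Pr(\chi_m^2>4m)\le e^{-m}\,\E e^{\chi_m^2/4}=e^{-m}2^{m/2}\le e^{-m/2}$. In Step~3, remove the enlarged event from $F$. The remaining parameters have $J\le m$ and $\sum_jj^{2\gamma+1}\theta_j^2\le R_*^2m$. Every $\eta\in U_{\gamma,m}(\theta)$ then satisfies
\[
 \|\eta-\theta\|_2\le rm^{-\gamma},\qquad
 \sum_jj^{2\gamma+1}\eta_j^2\le(R_*+r)^2m\le4R_*^2m.
\]
The proof of Lemma~\ref{lem:cube} derives its Hellinger and probability bounds from these two inequalities alone. Hence \eqref{eq:far} still holds, and Step~4 applies with adjusted constants.
\end{remark}

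\begin{thebibliography}{99}
\bibitem[Ghosal, Ghosh, and van der Vaart(2000)]{GGV2000}
Ghosal, S., J. K. Ghosh, and A. W. van der Vaart (2000): ``Convergence Rates of Posterior Distributions,'' \emph{Annals of Statistics}, 28, 500--531.

\bibitem[Ghosal, Lember, and van der Vaart(2008)]{GLV2008}
Ghosal, S., J. Lember, and A. W. van der Vaart (2008): ``Nonparametric Bayesian Model Selection and Averaging,'' \emph{Electronic Journal of Statistics}, 2, 63--89.

\bibitem[Jiang(2014)]{Jiang2014}
Jiang, W. (2014): ``Some Simple Formulas for Posterior Convergence Rates,'' arXiv:1411.2907.

\bibitem[Kuelbs and Li(1993)]{KuelbsLi1993}
Kuelbs, J., and W. V. Li (1993): ``Metric Entropy and the Small Ball Problem for Gaussian Measures,'' \emph{Journal of Functional Analysis}, 116, 133--157.

\bibitem[Norets and Stenborg Petterson(2026)]{NSP2026}
Norets, A., and M. Stenborg Petterson (2026): ``Adaptive Bayesian Estimation of Conditional Densities Based on Orthogonal Polynomials,'' arXiv:2610.39177.

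\bibitem[Shen and Wasserman(2001)]{ShenWasserman2001}
Shen, X., and L. Wasserman (2001): ``Rates of Convergence of Posterior Distributions,'' \emph{Annals of Statistics}, 29, 687--714.

\bibitem[Walker(2004)]{Walker2004}
Walker, S. G. (2004): ``New Approaches to Bayesian Consistency,'' \emph{Annals of Statistics}, 32, 2028--2043.

\bibitem[Walker, Lijoi, and Pr\"unster(2007)]{WLP2007}
Walker, S. G., A. Lijoi, and I. Pr\"unster (2007): ``On Rates of Convergence for Posterior Distributions in Infinite-Dimensional Models,'' \emph{Annals of Statistics}, 35, 738--746. arXiv:0708.1892.

\bibitem[Xing(2008a)]{Xing2008a}
Xing, Y. (2008a): ``Convergence Rates of Nonparametric Posterior Distributions,'' arXiv:0804.2733.

\bibitem[Xing(2008b)]{Xing2008b}
Xing, Y. (2008b): ``On Adaptive Bayesian Inference,'' \emph{Electronic Journal of Statistics}, 2, 848--862. arXiv:0805.3584.

\bibitem[Zhang(2006)]{Zhang2006}
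Zhang, T. (2006): ``From $\varepsilon$-Entropy to KL-Entropy: Analysis of Minimum Information Complexity Density Estimation,'' \emph{Annals of Statistics}, 34, 2180--2210. arXiv:math/0702653.
\end{thebibliography}
\end{document}
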